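\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dg}{\overline{\nabla}}

\title{Path-by-Path Uniqueness for Arbitrary Borel Drifts:\\ the Logarithmic Energy Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for an \textit{arbitrary} Borel drift $b$ and almost every Brownian trajectory, two solutions of $dX_t=b(t,X_t)\,dt+dB_t$, adapted or not and whatever their initial data, can branch or merge only if the truncated energy $\int|b|\min(|b|,M)\,dt$ along them grows at least like a dimensional constant times $\log M$. Below this threshold \textit{path-by-path} uniqueness holds and solutions are automatically adapted. The logarithmic rate is optimal.
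\end{abstract}

\section{Introduction}

Let $B$ be a standard Brownian motion in $\R^d$, $d\ge1$. The subject of this paper is the equation
\begin{equation}\label{sde}
dX_t=b(t,X_t)\,dt+dB_t,\qquad t\in[0,1],
\end{equation}
in which the drift $b\colon[0,1]\times\R^d\to\R^d$ is Borel measurable and is subject to no other condition. Since the noise is additive, the equation makes sense for each trajectory of $B$ separately.

\begin{definition}\label{de:solution}
Given a trajectory $B$, a solution on $I=[t_0,t_1]\subset[0,1]$ is a continuous function $X\colon I\to\R^d$ such that $\int_I|b(t,X_t)|\,dt<\infty$ and
$$
X_t=X_{t_0}+\int_{t_0}^tb(s,X_s)\,ds+B_t-B_{t_0},\qquad t\in I.
$$
\end{definition}

A process whose trajectories are a.s.\ solutions on $[0,1]$ is a \textit{weak} solution if it is adapted to a filtration for which $B$ is a Brownian motion. It is a \textit{strong} solution if the completed filtration of $B$ can be used. For a given initial value, \textit{pathwise} uniqueness says that two weak solutions on one filtered space with the same $B$ agree a.s. \textit{Path-by-path} existence and uniqueness say that for almost every trajectory there is at least one, respectively at most one, solution in the sense of Definition~\ref{de:solution}. In general one has the implications
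$$
\begin{array}{ccccc}
\text{path-by-path existence}&\Longleftarrow&\text{weak existence}&\Longleftarrow&\text{strong existence},\\[3pt]
\text{path-by-path uniqueness}&\Longrightarrow&\text{pathwise uniqueness}&\Longrightarrow&\text{uniqueness in law}.
\end{array}
$$

Alabert and Le\'on \cite{AL} and Flandoli \cite{Fl} asked whether path-by-path solutions always come from adapted ones. Shaposhnikov and Wresch \cite{SW} showed that they need not, and that the first arrow cannot be reversed in either row. Anzeletti \cite{An} did the same in dimension one. These examples start from the two solutions of the Bessel equation $dX_t=dt/X_t+dB_t$ which leave the origin, and let the future of the noise choose between them. We determine how singular a solution has to be for anything of this kind to happen. The answer is expressed through the following quantity, which is attached to a single path.

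\begin{definition}\label{de:energy}
The truncated energy of a solution $X$ on $I$ and its logarithmic rate are
$$
\cE_M(X):=\int_I|b(t,X_t)|\min\bigl(|b(t,X_t)|,M\bigr)\,dt,\qquad
\ell(X):=\limsup_{M\to\infty}\frac{\cE_M(X)}{\log M}.
$$
\end{definition}

Every solution has finite truncated energies. If $\int_I|b(t,X_t)|^2dt<\infty$, then $\ell(X)=0$. The two Bessel solutions have $\ell\le2$.

Our main result, Theorem~\ref{th:main}, provides a constant $c_d>0$ with the following property. \textit{For every Borel drift and almost every trajectory $B$, any two different solutions on any interval which take the same value at some moment satisfy}
\begin{equation}\label{threshold}
\liminf_{M\to\infty}\frac{\cE_M(X)+\cE_M(Y)}{\log M}\ge2c_d .
\end{equation}
The exceptional null set depends only on $b$. Let us call a solution \textit{tame} if $\ell(X)<c_d$. For tame solutions all three statements in the second row of the diagram are true, and the three statements in the first row are equivalent (Theorem~\ref{th:adapted}). Both conclusions fail if one asks only that $\ell(X)$ be finite (Theorem~\ref{th:sharp}). So, up to the value of $c_d$, which we do not determine, the Bessel branching used in \cite{SW} is the cheapest one possible. For drifts with a small form-bound we also show that a.s.\ a tame solution passes through every point of space-time (Theorem~\ref{th:flow}).

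\medskip

The study of \eqref{sde} with measurable drift goes back to Zvonkin \cite{Zv} and Veretennikov \cite{Ve}, who constructed pathwise unique strong solutions for bounded $b$. Krylov and R\"ockner \cite{KR} treated $b\in L^q_tL^p_x$ with $d/p+2/q<1$. Scaling-critical classes were reached by Krylov \cite{Kr} and by R\"ockner and Zhao \cite{RZ}, and form-bounded drifts by Kinzebulatov and Madou \cite{KM} and by Luo and Zhao \cite{LZ}. In the last three papers uniqueness is proved among adapted solutions obeying a Krylov estimate. Equations without strong solutions were constructed by Hess-Childs and Rowan \cite{HR} and in \cite{LZ}. Path-by-path uniqueness was discovered by Davie \cite{Da} for bounded $b$, and Shaposhnikov \cite{Sh} gave a proof based on flows. Anzeletti, L\^e and Ling \cite{ALL} extended it to the class of \cite{KR}, for all initial data at once. Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM} obtained path-by-path results for critical drifts at the level of Lagrangian flows, which concern almost every starting point. For fractional and multiplicative noise see \cite{CG,BLM,HL}. All these theorems place $b$ in some function space. For an arbitrary drift there is the classical consequence of Girsanov's theorem that weak solutions of finite energy are unique in law \cite[Proposition~5.3.10]{KS}.

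\medskip

The usual route to path-by-path uniqueness is to compare a solution with the flow of the equation. An arbitrary drift has no flow, and the flows of its approximations obey no uniform bound. We use instead an $L^2$ estimate in which each trajectory is penalized by its own energy, so that no norm of $b$ appears. The main step is to transfer this estimate from adapted trajectories to all paths which nearly solve the equation. Several ingredients have earlier sources. Section~\ref{s:averaging} is a variant of arguments in \cite{Da,ALL}. Energy estimates in which a derivative is moved off the drift appear in \cite{BFGM,KM,LZ}. The logarithm of the distance is the functional of Crippa and De Lellis \cite{CDL}, and telescoping along a H\"older flow is taken from \cite{Sh}.

Throughout, $C$ and $c$ are positive constants which depend only on $d$ and may change from line to line, $U(x,r)$ is a closed ball, and $\|\cdot\|$ applied to a function is the $L^2$ norm. We put $b^M:=b\min(1,M/|b|)$. The truncation levels $K,L,M$ run over $1,2,4,\dots$. As $\cE_M$ increases with $M$, the upper and lower limits above are the same along powers of $2$ or of $4$.

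\section{Averaging along Brownian trajectories}\label{s:averaging}

The results of this section allow us to mollify a bounded drift along non-adapted paths. Fix a smooth compactly supported probability density on $\R^d$ and put $h_j:=2^{-j}$. For a bounded Borel function $g(t,x)$, let $g_j$ be its convolution in $x$ with this density rescaled to the length $h_j^{3/4}$.

\begin{lemma}\label{le:average}
Let $|g|\le1$ and $j\ge1$. With probability at least $1-C2^{-j}$, for every dyadic interval $I\subset[0,1]$ of length $h_j$ and every continuous $\psi\colon I\to U(0,2^j)$ of bounded variation,
\begin{equation}\label{average}
\Bigl|\int_I(g-g_j)(t,B_t+\psi_t)\,dt\Bigr|\le Ch_j^{1/10}\bigl(h_j+\operatorname{Var}_I\psi\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $k\ge j$, $h:=h_k$ and $f:=g_{k+1}-g_k$. Then $|f|\le2$ and $|\nabla f|\le Ch^{-3/4}$. The heat semigroup satisfies $|\nabla P_rg|\le Cr^{-1/2}$, whence $|P_rf|\le Ch^{3/4}r^{-1/2}$. For a dyadic interval $J$ of length $h$ and $x\in\R^d$ put $S:=\int_Jf(t,B_t+x)\,dt$. For $s\in J$ the martingale $\E[S\,|\,\mathcal F_s]$ differs from the integral over $J\cap[0,s]$ by at most $Ch^{5/4}$. Divide $J$ into $\lceil h^{-1/4}\rceil$ equal parts. Along the division points the initial value and the increments of this martingale are bounded by $Ch^{5/4}$, so Azuma's inequality gives
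$$
\P\bigl[|S|>Ch^{11/10}\bigr]\le2\exp(-ch^{-1/20}).
$$
The sum of these probabilities over all $J$, all $x\in h\mathbb Z^d\cap U(0,2^k)$ and all $k\ge j$ is at most $C2^{-j}$. Outside the corresponding event we replace $\psi$ on $J$ by a nearby lattice point and obtain
$$
\Bigl|\int_Jf(t,B_t+\psi_t)\,dt\Bigr|\le Ch^{11/10}+Ch^{1/4}(h+\operatorname{Var}_J\psi).
$$
Summation over $J\subset I$ and $j\le k<l$ proves \eqref{average} with $g_l$ in place of $g$, for all $l>j$.

Now $g_l\to g$ outside a Borel set $N\subset[0,1]\times\R^d$ of Lebesgue measure zero. It remains to show that a.s.\ no path $B+\psi$ spends positive time in $N$; here we extend $\psi$ to $[0,1]$ by constants. Choose open sets $O_i\supset N$ of measure at most $2^{-i}h_i^d$, so that $\int_0^1\sup_x(\one_{O_i})_i(t,x)\,dt\le C2^{-i}$. Apply what has been proved to $\one_{O_i}$ with $j=i$. Since $(\one_{O_i})_l\to1$ on $O_i$, the Fatou and Borel--Cantelli lemmas show that a.s., for every $\psi$ and all large $i$,
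$$
\int_0^1\one_N(t,B_t+\psi_t)\,dt\le C2^{-i}+Ch_i^{1/10}(1+\operatorname{Var}\psi).
$$
Hence the left side vanishes, and dominated convergence gives \eqref{average}.
\end{proof}

\begin{lemma}\label{le:exist}
For almost every $B$ the following holds for all $(s,x)\in[0,1]\times\R^d$.
\begin{enumerate}
\item For every $K$ the equation with drift $b^K$ has a solution $X^K$ on $[0,1]$ with $X^K_s=x$.
\item Put $E_K(M):=\int_0^1\bigl(|b^K|\min(|b^K|,M)\bigr)(t,X^K_t)\,dt$. Suppose that $E_K(M)\le\varepsilon\log M+R$ for some $\varepsilon,R$ and all $K,M\ge M_0$. Then \eqref{sde} has a solution $X$ on $[0,1]$ with $X_s=x$ and $\cE_M(X)\le\varepsilon\log M+R$ for $M\ge M_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be bounded and Borel. By Lemma~\ref{le:average} and the Borel--Cantelli lemma, a.s.
$$
\int_s^tg_j(u,B_u+\psi_u)\,du\to\int_s^tg(u,B_u+\psi_u)\,du
$$
uniformly in $s,t$ and over any family of continuous $\psi$ on which $\sup|\psi|+\operatorname{Var}\psi$ is bounded. On such a family the limit is therefore continuous under uniform convergence of $\psi$. We use this for the countably many functions $b^L$ and $|b^L|\min(|b^L|,M)$.

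The first claim follows by applying the Arzel\`a--Ascoli theorem to the solutions with the Lipschitz drifts $(b^K)_j$. For the second claim note that
$$
\int_0^1|b^K-b^M|(t,X_t^K)\,dt\le(\varepsilon\log M+R)/M,\qquad K\ge M\ge M_0 .
$$
Thus the functions $X^K-B$ are equicontinuous and have uniformly bounded variations, and a subsequence of $X^K$ converges uniformly to some $X$. For $L\le K$ the integral of $|b^L|\min(|b^L|,M)$ along $X^K$ is at most $E_K(M)$. Letting $K\to\infty$ and then $L\to\infty$ gives the bound on $\cE_M(X)$; in particular $b(t,X_t)$ is integrable. Finally, $X$ satisfies the integral equation with drift $b^M$ up to the error $(\varepsilon\log M+R)/M$, and we let $M\to\infty$.
\end{proof}

\section{Smooth flows}\label{s:smooth}

In this section $M$ is large and $n:=\log M$. We are given Borel functions $a\colon[0,1]\times\R^d\to\R^d$ and $v\colon[0,1]\times\R^d\to\R$, smooth in $x$ with bounded derivatives of every order, such that
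\begin{equation}\label{av}
|a|^2\le v\le M^2,\qquad|\nabla a|+|\nabla^2a|+|\nabla v|+|\nabla^2v|\le M^{78}.
\end{equation}
Later they will be mollifications of $b^M$ and $|b^M|^2$.

We record two particles and their accumulated energy in one vector $\zeta=(x,y,e)\in\R^D$, where $D:=2d+1$. Let $\Psi_{s,t}$ be the flow of
$$
d\zeta_t=\beta(t,\zeta_t)\,dt+d\mathbf B_t,\qquad
\beta(t,\zeta):=\Bigl(a(t,x),\,a(t,y),\,\frac{v(t,x)+v(t,y)}M\Bigr),\qquad\mathbf B:=(B,B,0).
$$
The flow acts componentwise on pairs $z=(\zeta,\zeta')\in\R^{2D}$, with drift $\boldsymbol\beta(t,z):=(\beta(t,\zeta),\beta(t,\zeta'))$. A pair has four spatial components $x,y,x',y'$, also denoted by $x_1,\dots,x_4$. For $h\in\R^d$ let $\tau_h$ add $h$ to all four, and put $\dg:=\sum_i\nabla_{x_i}$. The generator of the pair is $\frac12\dg\cdot\dg+\boldsymbol\beta\cdot\nabla$.

Let $\omega(h)$ be the probability density on $\R^d$ proportional to $e^{-M|h|}$. Suppressing the time variable, set
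$$
w(z):=\sum_{i=1}^4v(x_i),\qquad V(\zeta):=1+(v*\omega)(x)+(v*\omega)(y),\qquad W(z):=V(\zeta)+V(\zeta').
$$
Then
\begin{equation}\label{harnack}
1\le V\le3M^2,\qquad V(t,\xi)\le e^{M|\xi-\zeta|}\,V(t,\zeta).
\end{equation}
Since $w\le4M^2$ and $\|u\circ\tau_h-u\|\le|h|\|\dg u\|$ for a Schwartz function $u$ on $\R^{2D}$, each of the integrals $\int wu^2$ and $\int(w\circ\tau_h)u^2$ is at most twice the other plus $8M^2|h|^2\|\dg u\|^2$. Integrate one of these inequalities against $\omega(h)$, and the other against $\lambda^d\omega(\lambda h)\le\lambda^d\omega(h)$, where $\lambda\ge1$. With a small $c_1=c_1(d)>0$ this gives
\begin{align}
2c_1\int Wu^2&\le\int(1+w)u^2+\tfrac18\|\dg u\|^2,\label{Ww}\\
\int wu^2&\le2\lambda^d\int Wu^2+C\lambda^{-2}\|\dg u\|^2.\label{wW}
\end{align}

We shall measure the distance between the two particles, and the stretching of a pair, by
$$
F(z)=F(\zeta):=\tfrac12\log\bigl(M^{-2}+|x-y|^2\bigr),\qquad
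\varrho_{s,t}(z):=\frac{|\Psi_{s,t}\zeta-\Psi_{s,t}\zeta'|}{|\zeta-\zeta'|}.
$$
Let $L^2(W)$ be the $L^2$ space on $[0,1]\times\R^{2D}$ with weight $W$. Put $Q:=[0,1]\times U(0,6M)^2$, so that $\int_QW\le M^C$.

\begin{lemma}\label{le:resolvent}
There is $C_1=C_1(d)$ with the following property. Let $p\ge1$ and $\sigma_1,\sigma_2\in[-p,p]$. Let $q(t,z)$ be a bounded Borel function, smooth in $z$ with bounded derivatives, such that for all $t$ and all Schwartz functions $u$
\begin{equation}\label{form}
\int(q+C_1p^2w+c_1W)\,u^2\le\tfrac14\|\dg u\|^2 .
\end{equation}
Then the operator
$$
\mathcal Gg(s,z):=\E\int_s^1e^{\sigma_1(F(\Psi_{s,t}z)-F(z))}\varrho_{s,t}(z)^{\sigma_2}\,e^{\int_s^tq(r,\Psi_{s,r}z)\,dr}\,(Wg)(t,\Psi_{s,t}z)\,dt
$$
has norm at most $1/c_1$ in $L^2(W)$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may replace $\varrho_{s,t}(z)$ by $e^{G(\Psi_{s,t}z)-G(z)}$, where $G(z):=\frac12\log(\epsilon^2+|\zeta-\zeta'|^2)$ and $\epsilon>0$. The functions $F$ and $G$ are invariant under all $\tau_h$. Hence their increments along the flow are the time integrals of $\dot F:=\boldsymbol\beta\cdot\nabla F$ and $\dot G:=\boldsymbol\beta\cdot\nabla G$.

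Each of $\dot F,\dot G$ is a sum of at most $C$ terms of the form $\theta(z)(k(x_i)-k(x_j))$. Here $k$ is a component of $a$ or is $v/M$, so that $k^2\le v$, while $\theta$ is invariant under all $\tau_h$ and $|\theta|\le1/|x_i-x_j|$. Put $h=h(z):=x_j-x_i$. The maps $z\mapsto\tau_{\lambda h(z)}z$ are linear shears and preserve Lebesgue measure. Therefore
$$
\int\theta\,(k(x_i)-k(x_j))\,u^2=\int\theta\,(u\circ\tau_h-u)\cdot k(x_j)(u\circ\tau_h+u).
$$
The first factor on the right is bounded in absolute value by $\int_0^1|\dg u|\circ\tau_{\lambda h}\,d\lambda$, so its norm is at most $\|\dg u\|$. The second factor has norm at most $\|k(x_i)u\|+\|k(x_j)u\|\le2\|\sqrt w\,u\|$. Next, $\operatorname{div}\boldsymbol\beta=\dg\cdot\sum_ia(x_i)$, and integration by parts bounds $|\int u^2\operatorname{div}\boldsymbol\beta|$ by $C\|\dg u\|\|\sqrt w\,u\|$. By Young's inequality, for a suitable $C_1$,
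\begin{equation}\label{young}
\int\bigl(\sigma_1\dot F+\sigma_2\dot G-\tfrac12\operatorname{div}\boldsymbol\beta\bigr)u^2\le\tfrac14\|\dg u\|^2+C_1p^2\int wu^2 .
\end{equation}

The weights in $\mathcal G$ and the Jacobians of $\Psi_{s,t}^{\pm1}$ have deterministic bounds. So $\mathcal G$ is a bounded operator, and it is enough to consider smooth compactly supported $g$. Then $u:=\mathcal Gg$ is a Schwartz function of $z$, is Lipschitz in $s$, vanishes for $s=1$, and by the Feynman--Kac formula satisfies
$$
\partial_su+\tfrac12\dg\cdot\dg u+\boldsymbol\beta\cdot\nabla u+(\sigma_1\dot F+\sigma_2\dot G+q)u+Wg=0
$$
for almost all $s$. Multiply by $u$, integrate over $[0,1]\times\R^{2D}$, and use \eqref{form} and \eqref{young}. The result is $c_1\iint Wu^2\le\iint Wgu$, which proves the lemma.
\end{proof}

As a first application we show that the flow distorts little along any trajectory on which the integral of $V$ is small. Put $A:=2d+5$.

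\begin{lemma}\label{le:micro}
For $M\ge M_0(d)$ the following holds with probability at least $1-1/M$. Whenever a trajectory $\zeta_u=\Psi_{s,u}\zeta$, $u\in[s,t]$, stays in $U(0,5M)$ and $\int_s^tV(u,\zeta_u)\,du\le n^{1-A}$, the matrix $\nabla\Psi_{s,t}(\zeta)$ and its inverse have operator norm at most $2$.
\end{lemma}

\begin{proof}
Take $p:=n^2$. By \eqref{wW} with $\lambda=Cp$, the function $q:=-C_2p^{d+2}W$ satisfies \eqref{form} for a suitable $C_2=C_2(d)$. Lemma~\ref{le:resolvent} shows that
$$
Z:=\int_QW(s,z)\int_s^1\bigl(\varrho_{s,t}^p+\varrho_{s,t}^{-p}\bigr)(z)\,e^{\int_s^tq(r,\Psi_{s,r}z)\,dr}\,(W\one_Q)(t,\Psi_{s,t}z)\,dt\,dz\,ds
$$
has expectation at most $M^C$. Hence $Z\le M^{C+1}$ with probability at least $1-1/M$.

Suppose that some trajectory violates the conclusion, and put $J_u:=\nabla\Psi_{s,u}(\zeta)$. Decreasing $t$, we may assume that $J_u$ and $J_u^{-1}$ have norm at most $2$ on $[s,t]$ and that $|J_t\theta|\in\{2,\frac12\}$ for some unit vector $\theta$. The number $\Lambda:=M^{80}$ bounds $\nabla\beta$ and $\nabla^2\beta$. Thus $J_u^{\pm1}$ are $2\Lambda$-Lipschitz in $u$, and $t-s\ge1/(4\Lambda)$.

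Let $\eta:=\Lambda^{-2}$, $s'\in[s,s+\eta]$ and $t'\in[t-\eta,t]$. For $|\Delta|\le2\eta$ put $\Delta_u:=\Psi_{s',u}(\zeta_{s'}+\Delta)-\zeta_u$. Variation of constants gives
$$
|\Delta_u-J_uJ_{s'}^{-1}\Delta|\le4\Lambda\int_{s'}^u|\Delta_r|^2dr .
$$
By continuity $|\Delta_u|\le9\eta$ on $[s',t]$, and so $\Delta_{t'}=J_t\Delta+O(\eta/\Lambda)$. Consequently every pair $z\in U(\zeta_{s'},\eta^2)\times U(\zeta_{s'}+\eta\theta,\eta^2)$ has $\varrho_{s',t'}(z)=|J_t\theta|+O(1/\Lambda)$. Its trajectory stays in $Q$, and by \eqref{harnack} the integral of $|q|$ along it is at most $3C_2p^{d+2}n^{1-A}=3C_2$. Integrating over these $s',t',z$ we find $Z\ge c\,\eta^{2+4D}(3/2)^{n^2}$. For large $M$ this exceeds $M^{C+1}$.
\end{proof}

\section{Approximate solutions}\label{s:approx}

We keep the notation of Section~\ref{s:smooth}. An \textit{approximate trajectory} is a continuous path $\zeta_t=(x_t,y_t,e_t)$, $t\in[t_0,t_1]$, such that
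\begin{equation}\label{pseudo}
d\zeta_t=\bigl(\beta(t,\zeta_t)+f_t\bigr)dt+d\mathbf B_t,\qquad\int_{t_0}^{t_1}|f_t|\,dt\le\frac1M,\qquad|\zeta_t|\le4M .
\end{equation}
The interval, the initial point and the error $f$ may depend on the whole trajectory of $B$.

For the sake of Section~\ref{s:form} we carry along a number $\mu\ge0$ and a bounded Borel function $\gamma\ge0$ with $\int_0^1\gamma\le n$ such that
\begin{equation}\label{mu}
\mu\int v(t,x)\phi(x)^2dx\le\tfrac1{32}\|\nabla\phi\|^2+\gamma(t)\|\phi\|^2,\qquad t\in[0,1],\ \phi\in W^{1,2}(\R^d).
\end{equation}
The choice $\mu=0$, $\gamma=0$ is always possible and is the one used for the main theorem. Put
$$
p_0:=16D(A+1),\qquad\kappa=\kappa(p,\mu):=C_1p^2+1-\mu .
$$

\begin{proposition}\label{pr:smooth}
Let $p\ge p_0$ and $M\ge M_0(d,p,\mu)$. With probability at least $1-3/M$, every approximate trajectory satisfies
$$
p\,|F(\zeta_{t_1})-F(\zeta_{t_0})|\le2\kappa M(e_{t_1}-e_{t_0})+Cn,
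$$
where $C$ depends only on $d$.
\end{proposition}

\begin{proof}
The idea is as follows. We let a pair of exact trajectories jump by distances of order $1/M$ at rate $W$, and we integrate a weight over all possible times and destinations of the jumps. Lemma~\ref{le:resolvent} bounds this integral from above. For fixed $B$ it is at least the contribution of those pairs which happen to follow a given approximate trajectory. Each jump needed to keep up with it costs a power of $n$. However, with few exceptions, a jump is needed only after the flow has stretched a small ball by a power of $n$, and then the weight $\varrho^p$ repays the cost.

Below $C_*$ and $c_*$ may depend on $d,p,\mu$. Fix a sign and put
$$
H(z):=\pm pF(\zeta)-\kappa M(e+e'),\qquad H_t:=H(\zeta_t,\zeta_t).
$$
We have to show that $H_{t_1}-H_{t_0}\le Cn$. The function $H$ is $C_*M$-Lipschitz and invariant under all $\tau_h$. By \eqref{pseudo}, $H_t$ therefore changes by at most $C_*$ on an interval of length $3M^{-3}$. In particular we may assume that $t_1-t_0\ge3M^{-3}$.

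\medskip
{\bf Step 1. The upper bound.}
Let $\mathcal Kg(s,z)$ be the average of $g(s,\cdot)$ over $U(\zeta,16/M)\times U(\zeta',16/M)$. By \eqref{harnack} and Jensen's inequality, $\mathcal K$ has norm at most $e^8$ in $L^2(W)$. On nonnegative Borel functions define the random operators
$$
\mathcal Sg(s,z):=\int_s^1\bigl(1+\varrho_{s,t}(z)^p\bigr)\,e^{H(\Psi_{s,t}z)-H(z)+\int_s^t[c_1W(u,\Psi_{s,u}z)-1-4\gamma(u)]\,du}\,(Wg)(t,\Psi_{s,t}z)\,dt
$$
and $\mathcal T:=\mathcal{KS}$. The increment of $M(e+e')$ along the flow is the integral of $w$. Hence $\E\mathcal S$ is a sum of two operators of the type considered in Lemma~\ref{le:resolvent}, with $q=c_1W-\kappa w-1-4\gamma$. Condition \eqref{form} holds because
$$
q+C_1p^2w+c_1W=(2c_1W-1-w)+(\mu w-4\gamma),
$$
and each bracket contributes at most $\frac18\|\dg u\|^2$. For the first bracket this is \eqref{Ww}. For the second we apply \eqref{mu} to each $v(x_i)$ on the orbits of the translations $\tau_h$.

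The function $\mathcal T^N\one_Q(t,\cdot)$ depends only on the increments of $B$ after time $t$. By independence, $\E\mathcal T^N\one_Q=(\mathcal K\,\E\mathcal S)^N\one_Q$. Thus $Z_N:=\int_QW\,\mathcal T^N\one_Q$ has expectation at most $C^NM^C$. We apply Markov's inequality to $\sum_N(2C)^{-N}Z_N$ and enlarge $C$. With probability at least $1-1/M$,
\begin{equation}\label{upper}
Z_N\le C^NM^C\quad\text{for all }N\ge1 .
\end{equation}
From now on we fix a trajectory $B$ for which \eqref{upper} holds for both signs and the conclusion of Lemma~\ref{le:micro} is true. We also fix an approximate trajectory $\zeta$. The rest of the proof is deterministic.

\medskip
{\bf Step 2. A partition of the interval.}
The \textit{mass} of an interval $I$ is $\int_IV(t,\zeta_t)\,dt$. We split $[t_0,t_1]$ into consecutive intervals $I_j=[u_j,u_{j+1}]$, $0\le j\le m$. The first and the last have length $M^{-3}$. The remaining part is cut into the least possible number of pieces of equal mass not exceeding $n^{-A}$. By \eqref{harnack} all masses lie in $[M^{-3},n^{-A}]$, and all but at most three of them are at least $n^{-A}/2$.

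We claim that for $s\le t$ in the same $I_j$
\begin{equation}\label{local}
\bigl\|(\nabla\Psi_{s,t})^{\pm1}\bigr\|_{\rm op}\le2\ \text{ on }U(\zeta_s,8/M),\qquad|\zeta_t-\Psi_{s,t}\zeta_s|\le2\int_s^t|f_u|\,du .
\end{equation}
For $T\in I_j$ let $\chi(T)$ be the maximum of $\|\nabla\Psi_{s,t}(\xi)\|_{\rm op}$ over $u_j\le s\le t\le T$ and $\xi\in U(\zeta_s,8/M)$. This function is continuous and $\chi(u_j)=1$. Differentiation of $u\mapsto\Psi_{u,t}\zeta_u$ gives
$$
\zeta_t-\Psi_{s,t}\zeta_s=\int_s^t\nabla\Psi_{u,t}(\zeta_u)f_u\,du .
$$
So if $\chi(T)\le3$, all trajectories in the definition of $\chi(T)$ stay within $27/M$ of $\zeta$. The integral of $V$ along them is then at most $e^{27}n^{-A}\le n^{1-A}$, and Lemma~\ref{le:micro} yields $\chi(T)\le2$. By continuity $\chi\le2$ on $I_j$. Hence the lemma applies on the whole of $I_j$, and \eqref{local} follows.

\medskip
{\bf Step 3. A chain of moves.}
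Put
$$
r:=n^{-1/2}/M,\qquad U_j:=U(\zeta_{u_j},r),\qquad\Psi^{j,k}:=\Psi_{u_j,u_k},
$$
and let $\Theta_{j,k}^p$ be the average of $\varrho_{u_j,u_k}^p$ over $U_j\times U_j$. We use the embedding $W^{\sigma,p}\subset C^{\sigma-D/p}$ on the unit ball of $\R^D$, valid for $D/p<\sigma<1$ \cite[Theorem~8.2]{DPV}, with $\sigma=1-D/p$. After rescaling and subtracting the mean it reads
\begin{equation}\label{morrey}
|\Psi^{j,k}\xi-\Psi^{j,k}\xi'|\le C_*\Theta_{j,k}\,r\,\bigl(|\xi-\xi'|/r\bigr)^\alpha,\qquad\xi,\xi'\in U_j,\quad\alpha:=1-2D/p .
\end{equation}

We call $(j,k)$, where $0\le j<k\le m$, a \textit{move} if $|\Psi^{j,l}\xi-\zeta_{u_l}|\le3/M$ for all $\xi\in U_j$ and $j\le l\le k$. By \eqref{local}, $(j,j+1)$ is always a move, and every move satisfies
\begin{equation}\label{tube}
|\Psi_{u_j,t}\xi-\zeta_t|\le8/M,\qquad\xi\in U_j,\ t\in[u_j,u_{k+1}].
\end{equation}
A move is \textit{profitable} if $\Theta_{j,k+1}>n^{1/8}$ or $k-j\ge n^{A+1}-1$. We claim that there is a chain of moves $0=j_0<j_1<\dots<j_N=m$ in which the number $P$ of profitable moves satisfies
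\begin{equation}\label{count}
N\le2P+5\sqrt n .
\end{equation}

Call a block $[j,k]$, $j\le k\le m$, \textit{regular} if
$$
\text{(a)}\ \int_{u_j}^{u_k}|f|\le r/2,\qquad\text{(b)}\ k-j\le n^{A+1},\qquad\text{(c)}\ \Theta_{i,l}\le n^{1/8}\ \text{ for }j\le i\le l\le k .
$$
Sub-blocks of a regular block are regular. Moreover, a regular block with $j<k$ is a move. Indeed, put $\epsilon_i:=2r^{-1}\int_{I_i}|f|$, so that $\sum_{j\le i<k}\epsilon_i\le1$. By \eqref{local} the point $\Psi^{i,i+1}\zeta_{u_i}$ lies within $\epsilon_ir$ of the centre of $U_{i+1}$. Hence \eqref{morrey} gives, for $\xi\in U_j$ and $j\le l\le k$,
\begin{align*}
|\Psi^{j,l}\xi-\zeta_{u_l}|&\le|\Psi^{j,l}\xi-\Psi^{j,l}\zeta_{u_j}|+\sum_{i=j}^{l-1}\bigl|\Psi^{i+1,l}\Psi^{i,i+1}\zeta_{u_i}-\Psi^{i+1,l}\zeta_{u_{i+1}}\bigr|\\
&\le C_*n^{1/8}r\Bigl(1+\sum_{i=j}^{l-1}\epsilon_i^\alpha\Bigr)\le C_*n^{1/8}r\bigl(1+n^{(A+1)(1-\alpha)}\bigr).
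\end{align*}
Since $p\ge p_0$, we have $(A+1)(1-\alpha)\le1/8$. The last expression is thus at most $C_*n^{-1/4}/M\le3/M$.

The chain is built in rounds. Suppose that it has reached $j<m$, and let $k\in[j,m]$ be the largest index for which $[j,k]$ is regular. If $k=m$, we finish with the move $(j,m)$. Otherwise $[j,k+1]$ violates one of the three conditions.
\begin{enumerate}
\item If (a) fails, we add $(j,k)$, unless $k=j$, and then $(k,k+1)$. The intervals $[u_j,u_{k+1}]$ of such rounds do not overlap, so by \eqref{pseudo} there are at most $2\sqrt n$ of them.
\item If (a) holds and (b) fails, we add $(j,k)$, which is profitable.
\item If only (c) fails, then $\Theta_{i,k+1}>n^{1/8}$ for some $i\ge j$. Here $i<k$, because $\Theta_{k+1,k+1}=1$ and $\Theta_{k,k+1}\le2$ by \eqref{local}. We add $(j,i)$, unless $i=j$, and then the profitable move $(i,k)$.
\end{enumerate}
Every round advances the chain and uses at most two moves. This proves \eqref{count}.

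\medskip
{\bf Step 4. The lower bound.}
Define
$$
T_j:=\bigl\{(s,z):s\in I_j,\ z\in U(\zeta_s,8/M)^2\bigr\}\subset Q,\qquad
\Gamma_s:=H_s-\int_0^s(1+4\gamma),\qquad\phi_j:=e^{-\Gamma_s}\one_{T_j}.
$$
Let $(j,k)$ be a move and $(s,z)\in T_j$. In the integral which defines $\mathcal T\phi_k(s,z)$ we keep only the times $t\in I_k$ and the starting pairs $z'=\Psi_{u_j,s}z''$ with $z''\in U_j\times U_j$. By \eqref{tube} these pairs lie in the set over which $\mathcal K$ averages. The volume of $U_j\times U_j$ is $cn^{-D}$ times the volume of that set, and by \eqref{local} the Jacobian of $z''\mapsto z'$ is at least $4^{-D}$. Further, \eqref{tube} and \eqref{harnack} give $(t,\Psi_{s,t}z')\in T_k$ and
$$
H(\Psi_{s,t}z')-H(z')\ge H_t-H_s-C_*,\qquad W(u,\Psi_{s,u}z')\ge e^{-8}V(u,\zeta_u)\quad(s\le u\le t).
$$
It follows that
\begin{equation}\label{onestep}
\mathcal T\phi_k\ge c_*n^{-D}\operatorname{mass}(I_k)\,\phi_j .
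\end{equation}
For a profitable move \eqref{onestep} holds with the additional factor $n^{p/8}$. If $\Theta_{j,k+1}>n^{1/8}$, this factor comes from the average of $\varrho^p$, since $\varrho_{s,t}(z')\ge\frac14\varrho_{u_j,u_{k+1}}(z'')$ by \eqref{local} and \eqref{tube}. If $k-j\ge n^{A+1}-1$, it comes from $\exp(c_1\int_s^tW)\ge e^{cn}$.

Iterating \eqref{onestep} along the chain, we get
$$
\mathcal T^N\phi_m\ge M^{-9}\bigl(c_*n^{-A-D}\bigr)^Nn^{pP/8}\,\phi_0 .
$$
Since $p\ge p_0\ge16(A+D+1)$, inequality \eqref{count} gives $pP/8\ge(A+D+1)(N-5\sqrt n)$. For large $M$ the right side is therefore at least $M^{-10}(c_*n)^N\phi_0$. The set $T_0$ has measure at least $M^{-C}$, and
$$
\min_{I_m}\Gamma-\max_{I_0}\Gamma\ge H_{t_1}-H_{t_0}-C_*-4n .
$$
Consequently, for large $M$,
$$
Z_N\ge M^{-C}(c_*n)^N\exp(H_{t_1}-H_{t_0}).
$$
Once $c_*n$ exceeds the constant in \eqref{upper}, the two bounds on $Z_N$ give $H_{t_1}-H_{t_0}\le Cn$.
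\end{proof}

Now we return to a Borel drift $b$. A path $X$ on $I=[t_0,t_1]$ will be called an \textit{$M$-solution} if $X-B$ is absolutely continuous, $|X|\le2M$ and
$$
\int_I\Bigl|\frac d{dt}(X_t-B_t)-b^M(t,X_t)\Bigr|\,dt\le\frac1{4M}.
$$

\begin{proposition}\label{pr:borel}
Let $p\ge p_0$ and $\mu\ge0$. If $\mu>0$, assume that \eqref{mu} holds for almost all $t$ with $|b|^2$ in place of $v$ and with some nonnegative $\gamma\in L^1[0,1]$. Then for almost every $B$ and all sufficiently large $M$, any two $M$-solutions $X,Y$ on any interval $[t_0,t_1]$ satisfy
\begin{equation}\label{key}
p\,\Bigl|\log\frac{M^{-1}+|X_{t_1}-Y_{t_1}|}{M^{-1}+|X_{t_0}-Y_{t_0}|}\Bigr|\le2\kappa\int_{t_0}^{t_1}\bigl(|b^M(t,X_t)|^2+|b^M(t,Y_t)|^2\bigr)dt+C\log M .
\end{equation}
\end{proposition}

\begin{proof}
Choose $j$ with $h:=h_j=M^{-50}$, and put $a:=(b^M)_j$ and $v:=(|b^M|^2)_j$. For large $M$ these functions satisfy \eqref{av}. Inequality \eqref{mu} survives truncation and convolution. As $v\le M^2$, it holds for all $t$ once we replace $\gamma$ by $\min(\gamma,\mu M^2)$, and by $\mu M^2$ on the exceptional set of times. By the Borel--Cantelli lemma, a.s.\ for all large $M$ we may use Proposition~\ref{pr:smooth}, as well as \eqref{average} for the components of $b^M/M$ and for $|b^M|^2/M^2$. We may also assume that $\sup|B|\le M$.

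Consider the path
$$
\hat\zeta_t:=\Bigl(X_t,\ Y_t,\ \frac1M\int_{t_0}^t\bigl(|b^M(s,X_s)|^2+|b^M(s,Y_s)|^2\bigr)ds\Bigr).
$$
It satisfies $d\hat\zeta_t=(\beta(t,\hat\zeta_t)+\hat f_t)\,dt+d\mathbf B_t+d\pi_t$, where $\int|\hat f|\le1/(2M)$ and $\pi$ is the integrated error made in replacing $b^M$ and $|b^M|^2$ by $a$ and $v$. We have $|\dot\pi|\le CM$. Let $\bar\pi$ be the piecewise linear interpolation of $\pi$ with nodes at $t_0$, $t_1$ and the multiples of $h$. The variations of $X-B$ and $Y-B$ are at most $2M$. So \eqref{average}, together with the trivial bound on the two incomplete intervals, gives $\operatorname{Var}\bar\pi\le CM^2h^{1/10}=CM^{-3}$.

The path $\zeta:=\hat\zeta-\pi+\bar\pi$ has the same endpoints as $\hat\zeta$, and $|\zeta-\hat\zeta|\le CMh$. Since $|\nabla\beta|\le CMh^{-3/4}$, it satisfies \eqref{pseudo} with
$$
\int|f|\le\frac1{2M}+CM^{-3}+CM^2h^{1/4}\le\frac1M .
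$$
Finally, $F$ differs from $\log(M^{-1}+|x-y|)$ by at most $\log\sqrt2$. Hence Proposition~\ref{pr:smooth} gives \eqref{key}.
\end{proof}

\section{Uniqueness without assumptions on the drift}

\begin{theorem}\label{th:main}
There are constants $c_d>0$ and $\varepsilon(d,\theta)>0$, $0<\theta<1$, such that the following holds for every Borel mapping $b\colon[0,1]\times\R^d\to\R^d$.
\begin{enumerate}
\item For almost every $B$, any two different solutions $X,Y$ on any interval $I\subset[0,1]$ which agree at some point of $I$ satisfy \eqref{threshold}. In particular, two tame solutions on $I$ either coincide or never meet.
\item Let $0<\theta<1$. For almost every $B$ there is $K_0$ such that for all $K\ge K_0$ and all solutions $X,Y$ on any interval $I$ with $|X|,|Y|\le K$ and $\cE_{K^2}(X)+\cE_{K^2}(Y)\le\varepsilon(d,\theta)\log K$,
$$
\min_I|X-Y|\le K^{-1}\quad\Longrightarrow\quad\max_I|X-Y|\le K^{-\theta}.
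$$
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the second claim. Take $\mu=0$ and let $C$ be the constant in \eqref{key}. Choose first $p\ge p_0$ and then $\varepsilon\in(0,1/8]$ so that $(2\kappa\varepsilon+C)/p\le(1-\theta)/4$.

Summation of a geometric series shows that
\begin{equation}\label{pigeon}
\sum_{K\le M\le K^2}M(\lambda-M)_+\le2\lambda\min(\lambda,K^2),\qquad\lambda\ge0 .
\end{equation}
The sum has more than $\log K$ terms, and $(|b|-M)_+=|b-b^M|$. Hence for some $M\in[K,K^2]$
$$
M\int_I\bigl(|b-b^M|(t,X_t)+|b-b^M|(t,Y_t)\bigr)dt\le2\varepsilon\le\tfrac14 .
$$
Thus $X$ and $Y$ are $M$-solutions on every subinterval of $I$, and the integral in \eqref{key} is at most $\varepsilon\log M$. Apply \eqref{key} between a point where $|X-Y|$ is minimal and a point where it is maximal; their order does not matter. For $K\ge K_0$ we get
$$
\max_I|X-Y|\le M^{(1-\theta)/4}(M^{-1}+K^{-1})\le2K^{(1-\theta)/2-1}\le K^{-\theta}.
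$$

For the first claim put $c_d:=\varepsilon(d,1/2)/4$. If \eqref{threshold} fails, then the assumptions of the second claim with $\theta=1/2$ hold for arbitrarily large $K$. If in addition $X$ and $Y$ agree at some point, it follows that $X=Y$.
\end{proof}

The next result answers the question of \cite{AL,Fl} in the affirmative below the threshold.

\begin{theorem}\label{th:adapted}
Let $b$ be Borel and $x_0\in\R^d$. Suppose that for almost every $B$ there is a tame solution $X$ on $[0,1]$ with $X_0=x_0$. Then these solutions form a strong solution of \eqref{sde}. Every weak solution from $x_0$ with a.s.\ tame trajectories is a.s.\ equal to this function of its driving Brownian motion.
\end{theorem}

\begin{proof}
Fix $t$ and a Borel set $S\subset\R^d$. Consider the pairs $(B,Y)\in C([0,t],\R^d)^2$ such that $Y$ is a tame solution on $[0,t]$ with $Y_0=x_0$ and $Y_t\in S$. They form a Borel set. Its projection $\Pi$ on the first factor is analytic, hence measurable for the completed Wiener measure. By Theorem~\ref{th:main} applied on $[0,t]$, the sets $\{X_t\in S\}$ and $\{B|_{[0,t]}\in\Pi\}$ differ by a null set. So $X$ is adapted to the completed filtration of $B$. The last assertion is immediate from Theorem~\ref{th:main}.
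\end{proof}

For some drifts all solutions are tame, and then no restriction on the solutions is left.

\begin{corollary}\label{co:weakL2}
Suppose that $|b(t,x)|\le G(t)$, where $m(\lambda):=\operatorname{Leb}\{G>\lambda\}$ satisfies $\limsup_{\lambda\to\infty}\lambda^2m(\lambda)<c_d/2$. Then for almost every $B$ exactly one solution on $[0,1]$ passes through each point of $[0,1]\times\R^d$.
\end{corollary}

\begin{proof}
For some $\varepsilon<c_d$ and some $R$ we have
$$
\int_0^1G\min(G,M)\,dt=\int_0^M2\lambda m(\lambda)\,d\lambda+M\int_M^\infty m(\lambda)\,d\lambda\le\varepsilon\log M+R .
$$
Existence follows from Lemma~\ref{le:exist} and uniqueness from Theorem~\ref{th:main}.
\end{proof}

\begin{remark}\rm
The corollary covers all Borel drifts with $|b(t,x)|\le\epsilon t^{-1/2}$ for small $\epsilon$. For $d\ge2$ smallness cannot be dropped. Luo and Zhao \cite{LZ} found a drift $t^{-1/2}b_0(x/\sqrt t)$ with bounded $b_0$ for which there is a weak solution from the origin but no strong one.
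\end{remark}

\section{Form-bounded drifts}\label{s:form}

A drift is \textit{form-bounded} with bound $\delta>0$ if, for some nonnegative $g\in L^1[0,1]$ and almost all $t$,
\begin{equation}\label{fb}
\|b(t,\cdot)\phi\|^2\le\delta\|\nabla\phi\|^2+g(t)\|\phi\|^2,\qquad\phi\in W^{1,2}(\R^d).
\end{equation}
For $d\ge3$ this holds with arbitrarily small $\delta$ if $b\in C_tL^d_x$, or if $b\in L^q_tL^p_x$ with $d/p+2/q=1$ and $p>d$. It also holds with small $\delta$ if $|b|\le\epsilon/|x|$ with small $\epsilon$; see \cite{KM,LZ}.

\begin{theorem}\label{th:flow}
Let $0<\theta<1$, and let $b$ satisfy \eqref{fb} with $\delta\le\delta_0$, where $\delta_0=\delta_0(d,\theta)>0$ is sufficiently small. Then for almost every $B$:
\begin{enumerate}
\item for every $(s,x)\in[0,1]\times\R^d$ there is exactly one tame solution $t\mapsto X_{s,t}(x)$ on $[0,1]$ with $X_{s,s}(x)=x$;
\item the maps $X_{s,t}$ are locally $\theta$-H\"older homeomorphisms of $\R^d$, and $X_{u,t}\circ X_{s,u}=X_{s,t}$ for all $s,u,t\in[0,1]$.
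\end{enumerate}
For every $x$ the process $X_{0,\cdot}(x)$ is a strong solution.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{pr:borel} with $p=p_0$, $\mu=1/(32\delta)$ and $Y=X$. For small $\delta$ we have $\kappa\le-\mu/2$. So there is $C_3=C_3(d)$ such that a.s., for all $M\ge M_*$, every $M$-solution on $[0,1]$ satisfies
\begin{equation}\label{apriori}
\int_0^1|b^M(t,X_t)|^2dt\le C_3\delta\log M .
\end{equation}
Fix $B$ and $R>0$. Below $M_*$ is enlarged depending on $B$ and $R$, but not on $s$, $x$ or $K$.

Let $|x|\le R$ and $K\ge M_*$, and take $X^K$ and $E_K$ from Lemma~\ref{le:exist}. Call a level $M\in[M_*,K]$ \textit{good} if $X^K$ is an $M$-solution. The level $K$ is good. For a good level, \eqref{apriori} gives
$$
E_K(M)=\int_0^1\bigl(|b^M|^2+M|b^K-b^M|\bigr)(t,X^K_t)\,dt\le C_3\delta\log M+1 .
$$

We claim that if $M\ge M_*^8$ is good, then some $M'\in[M^{1/8},M^{1/2}]$ is good. Let $L$ be the largest power of two with $L^4\le M$, so that $L\ge M^{1/8}$. For small $\delta$ and large $M_*$,
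$$
E_K(L^2)\le E_K(M)\le8C_3\delta\log L+1\le\tfrac18\log L .
$$
By \eqref{pigeon} there is $M'\in[L,L^2]$ with $M'\int_0^1|b^K-b^{M'}|(t,X^K_t)\,dt\le1/4$. Moreover $|X^K|\le R+2\sup|B|+1+E_K(L^2)\le2M'$. This proves the claim.

Now let $M_*^8\le M\le K$. By the claim, the least good level not smaller than $M$ is at most $M^8$. Therefore
$$
E_K(M)\le8C_3\delta\log M+1 .
$$
This bound also holds for $M>K$, since then $E_K(M)=E_K(K)$. Lemma~\ref{le:exist} provides a solution through $(s,x)$ with $\cE_M\le8C_3\delta\log M+1$ for all $M\ge M_*^8$. For small $\delta$ it is tame, and by Theorem~\ref{th:main} it is the only tame one.

Uniqueness gives the composition rule, and in particular $X_{t,s}=X_{s,t}^{-1}$. The solutions with $|x|\le R$ are uniformly bounded, because $\int|b|\le1+\cE_M$ along them. If $32C_3\delta<\varepsilon(d,\theta)$, the second part of Theorem~\ref{th:main} applies to any two of them for all large $K$. Choosing $K$ with $1/(2K)<|x-y|\le1/K$, we get $|X_{s,t}(x)-X_{s,t}(y)|\le(2|x-y|)^\theta$ for close $x,y\in U(0,R)$. The last assertion follows from Theorem~\ref{th:adapted}.
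\end{proof}

\begin{remark}\rm
A stochastic flow of homeomorphisms under \eqref{fb} was constructed in \cite{LZ}, also for multiplicative noise. There the equation holds outside a null set which may depend on $(s,x)$, and the competing solutions are adapted. In Theorem~\ref{th:flow} one null set serves all initial data, and the competitors may anticipate. We do not claim that under \eqref{fb} every solution is tame, so the theorem does not contain the unrestricted uniqueness proved in \cite{ALL} for subcritical drifts.
\end{remark}

\section{Nonuniqueness at the logarithmic rate}

We finally show that Theorems~\ref{th:main} and~\ref{th:adapted} fail once tameness is weakened to $\ell(X)\le2$. In particular, $\log M$ cannot be replaced by any function of larger order. The second example is a simplified version of the construction in \cite{SW}.

\begin{theorem}\label{th:sharp}
\begin{enumerate}
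\item For every $d\ge1$ there is a Borel drift such that for almost every $B$ there are two different solutions on $[0,1]$ starting from $0$, both with $\ell\le2$.
\item For $d=2$ there is a Borel drift such that for almost every $B$ there is a solution on $[0,1]$ starting from $0$ with $\ell\le2$, while no weak solution on $[0,1]$ starts from $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b(x):=(\one_{\{x_1\ne0\}}/x_1,0,\dots,0)$. The equation $R_t=\int_0^tR_s^{-1}ds+B_{1,t}$ has a nonnegative strong solution, the three-dimensional Bessel process (see \cite{Ch}). The same fact applied to $-B_1$ gives a nonpositive solution. The process $e^{-u/2}R_{e^u}$ is distributed as the norm of a stationary Ornstein--Uhlenbeck process in $\R^3$, and $\E R_1^{-2}=1$. By the ergodic theorem and the law of the iterated logarithm, a.s.
$$
\int_{M^{-2}}^1\frac{dt}{R_t^2}=(2+o(1))\log M,\qquad
M\int_0^{M^{-2}}\frac{dt}{R_t}=M\bigl(R_{M^{-2}}-B_{1,M^{-2}}\bigr)=o(\log M).
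$$
Hence both solutions have $\ell\le2$.

For the second claim keep this drift for $t\le1/2$, and put
$$
b(t,x):=\Bigl(\frac{\one_{\{x_1x_2>0\}}}{t-1/2},\,0\Bigr),\qquad t>1/2 .
$$
On $[0,1/2]$ choose the solution whose first component has the sign opposite to that of $B_{2,1/2}$. It continues without drift up to some time $t'>1/2$. On $[t',1]$ the drift is bounded, so Lemma~\ref{le:exist} extends the solution to $[0,1]$, and still $\ell\le2$.

Now let $X$ be a weak solution. By It\^o's formula and the occupation time formula, $X_1^2$ is a squared three-dimensional Bessel process on $[0,1/2]$, so it does not return to $0$. The sign of $X_{1,1/2}$ is therefore $\mathcal F_{1/4}$-measurable. Given $\mathcal F_{1/4}$, the variable $X_{2,1/2}=B_{2,1/2}$ takes either sign with positive probability. So with positive probability the two signs agree. On this event $|b(t,X_t)|=1/(t-1/2)$ for all $t>1/2$ close to $1/2$, which contradicts the integrability required in Definition~\ref{de:solution}.
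\end{proof}

\end{document}
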